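\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

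\begin{document}

\title{Large deviations of the Atlas model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Atlas model the lowest of infinitely many Brownian particles receives a positive drift. We prove a full large deviation principle, at speed $\sqrt t$, for the path of the empirical measure jointly with the position of the lowest particle at finitely many times. It holds in and out of equilibrium, and also when the drift is spread over finitely many ranks. The rate function is the action of a controlled Stefan problem plus a linear term, which charges the lowest particle for leaving the free boundary. For Poisson and for equally spaced initial data we reduce the upper tail of the lowest particle to a control problem for one Brownian motion. At equilibrium this yields the asymptotics of $\log\PP(\pm X_{(0)}(t)\ge r)$ for all $r\gg t^{1/4}$, that is, everywhere beyond the range of the central limit theorem of Dembo and Tsai.
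\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper determines the probabilities of rare events in the infinite Atlas model. We work with the systems
\begin{equation}\label{eq:sde}
 dX_i(t)=\sum_{k\ge0}g_k\ind_{\{X_i(t)=X_{(k)}(t)\}}\,dt+dB_i(t),\qquad i\in\Z_+=\{0,1,\ldots\},
\end{equation}
where the $B_i$ are independent Brownian motions and $X_{(0)}\le X_{(1)}\le\cdots$ are the particles in increasing order. We assume that $g_k=0$ for large $k$ and that $G(n):=\sum_{k<n}g_k$ is positive for $n\ge1$, and we put
\[
 \gamma:=\sum_{k\ge0}g_k,\qquad \gamma_*:=\min_{n\ge1}G(n).
\]
The \emph{Atlas model} is the case $g=(\gamma,0,0,\ldots)$, in which $\gamma_*=\gamma$. Two initial conditions of density $\lambda>0$ play a special role. For \emph{Poisson data}, $X_0(0)=0$ and the successive gaps are independent exponentials of rate $\lambda$. For \emph{lattice data}, $X_i(0)=i/\lambda$.

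Rank-based diffusions are basic models of stochastic portfolio theory \cite{Fe}. Pal and Pitman \cite{PP} constructed the infinite Atlas model and showed that its gaps are stationary for Poisson data with $\lambda=2\gamma$. Confirming one of their conjectures, Dembo and Tsai \cite{DT} proved that in this equilibrium
\begin{equation}\label{eq:DT}
 t^{-1/4}X_{(0)}(t)\Rightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2:=(2/\pi)^{1/2}\gamma^{-1}.
\end{equation}
For Poisson data of any density, Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS} identified the hydrodynamic limit as a Stefan problem. They showed that $t^{-1/2}X_{(0)}(t)\to\kappa$ in probability, where, with $\Phi$ the standard normal distribution function,
\begin{equation}\label{eq:kappa}
 \kappa\,\Phi(-\kappa)/\Phi'(\kappa)=1-\lambda/(2\gamma).
\end{equation}
Atar and Budhiraja \cite{AB} extended the hydrodynamic limit to general profiles; see also \cite{Je}, and \cite{BBR} for fluctuations around other stationary states.

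These results concern typical behavior. To our knowledge, no large deviation principle (LDP) has been proved for the model. The closest result, by Dembo, Shkolnikov, Varadhan and Zeitouni \cite{DSVZ}, treats $N$ particles whose coefficients change by $O(1/N)$ from one rank to the next. In the scaling relevant here a single particle has a drift of order $N$, and this drift creates a free boundary. Namely, for $N>0$ we set
\[
 X^N_i(t):=N^{-1}X_i(N^2t),\qquad \mu^N_t:=N^{-1}\sum_{i\ge0}\delta_{X^N_i(t)}.
\]
Let $\cM$ be the Polish space of Radon measures on $\R$ with the vague topology. Fix $T>0$ and let $\cC:=C([0,T],\cM)$. The initial positions $0\le X^N_0(0)\le X_1^N(0)\le\cdots$ may be random and may depend on $N$. We assume:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\sup_{N\ge1}N^{-1}\log\E\exp\big(\sum_ie^{-X^N_i(0)}\big)<\infty$;
\item\label{A2} $\mu^N_0$ satisfies the LDP in $\cM$ at speed $N$, with a good rate function $J$ that is infinite at the zero measure.
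\end{enumerate}
For lattice data, $J$ vanishes at $\lambda\ind_{\R_+}dy$ and is infinite elsewhere. For Poisson data, $J(\nu)=\int_0^\infty(\rho\log(\rho/\lambda)-\rho+\lambda)\,dy$ if $\nu=\rho\ind_{\R_+}dy$, and $J=\infty$ otherwise (see e.g.\ \cite{FP}).

Let $\psi(y):=e^{-y}$ for $y\ge0$ and $\psi(y):=1-y+y^2/2$ for $y\le0$. We call $\mu\in\cC$ \emph{tempered} if $\sup_t\ip{\mu_t}{\psi}<\infty$. Its \emph{potential} and its \emph{edge} are
\[
 v(t,x):=\int(x-y)_+\,\mu_t(dy),\qquad \ell(\mu_t):=\inf\supp\mu_t .
\]
We use the version $\partial_xv(t,x)=\mu_t((-\infty,x])$. A \emph{control} is a function $u\in L^2:=L^2([0,T]\times\R_+)$, and we write $U(t,m):=\int_0^mu(t,m')\,dm'$. We say that $\mu$ is a \emph{solution with control $u$} if it is tempered and
\begin{equation}\label{eq:skel}
 \partial_tv=\tfrac12\partial_{xx}v-\gamma\ind_{\{v>0\}}-U(t,\partial_xv)
\end{equation}
in the sense of distributions on $(0,T)\times\R$.

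Fix $0<t_1<\cdots<t_q\le T$ and let $\bx^N:=(X^N_{(0)}(t_j))_{j\le q}$. A triple $(\mu,u,\bx)\in\cC\times L^2\times\R^q$ is \emph{admissible} if $\mu$ is a solution with control $u$ and $x_j\le\ell(\mu_{t_j})$ for all $j$. Its cost is
\begin{equation}\label{eq:cost}
 \cK(\mu,u,\bx):=J(\mu_0)+\frac12\|u\|_{L^2}^2+2\gamma_*\sum_{j=1}^q\big(\ell(\mu_{t_j})-x_j\big).
\end{equation}

\begin{theorem}\label{thm:main}
Under \ref{A1}--\ref{A2}, the pair $(\mu^N,\bx^N)$ satisfies the LDP in $\cC\times\R^q$ at speed $N$, with the good rate function
\[
 \cI(\mu,\bx):=\inf\{\cK(\mu,u,\bx):(\mu,u,\bx)\text{ is admissible}\},\qquad\inf\emptyset:=\infty.
\]
\end{theorem}

\begin{remark}
Differentiating \eqref{eq:skel} twice in $x$ gives, for the density $\rho$ of $\mu$,
\[
 \partial_t\rho=\tfrac12\partial_{xx}\rho-\gamma\,\partial_x\delta_{\ell(\mu_t)}-\partial_x(\rho b),\qquad b(t,x):=u(t,\partial_xv(t,x)).
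\]
This is the Stefan problem of \cite{CDSS} with an extra velocity field $b$, and the second term of \eqref{eq:cost} corresponds to the action $\frac12\iint b^2\rho$ of macroscopic fluctuation theory. The third term cannot be seen from the empirical measure. It is the price of an excursion of finitely many particles below the free boundary, which lasts a macroscopic time of order $1/N$. Because of these excursions we record the lowest particle at finitely many times, and not in the uniform topology.
\end{remark}

Take $T=t_1=1$ and $N=\sqrt t$. For Poisson or lattice data, the contraction principle shows that $t^{-1/2}X_{(0)}(t)$ satisfies the LDP at speed $\sqrt t$ with the good rate function $I(x):=\inf_\mu\cI(\mu,x)$. For the Atlas model we reduce the upper tail to a one-particle problem. A \emph{strategy for $z\in\R$} consists of a filtered probability space, a Brownian motion $B$ on it, and progressively measurable processes $a\ge0$ and $b$ such that
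\[
 \E\int_0^1(a_t+b_t^2)\,dt<\infty,\qquad B_1+\int_0^1(a_t+b_t)\,dt\ge z\quad\text{a.s.}
\]
For a deterministic $c\in L^1([0,1])$ with $c\ge0$, let
\[
 \phi_c(z):=\inf\Big\{\E\int_0^1\big(c(t)a_t+\tfrac12b_t^2\big)dt:\text{ strategies for }z\Big\}.
\]
One may think of $c(t)$ as the price of the drift at time $t$. Put $F(s):=1-e^{-s}$ for Poisson data and $F(s):=s$ for lattice data, and define
\begin{equation}\label{eq:R}
 R(x):=\sup_{c\ge0}\Big\{\lambda\int_{-\infty}^xF(\phi_c(z))\,dz-\gamma\int_0^1c(t)\,dt\Big\}.
\end{equation}

\begin{theorem}\label{thm:formula}
Consider the Atlas model with Poisson or lattice data of density $\lambda>0$.
\begin{enumerate}[label=(\alph*)]
\item The function $R$ is finite and convex, vanishes exactly on $(-\infty,\kappa]$, and $I=R$ on $[\kappa,\infty)$.
\item As $x\to\infty$, $R(x)=\lambda x+O(1)$ for Poisson data and $R(x)\sim\lambda x^3/6$ for lattice data.
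\item For Poisson data, $I(-x)=I(x)+(2\gamma-\lambda)x$ for all $x\in\R$.
\end{enumerate}
\end{theorem}

For Poisson data with $\lambda\ge2\gamma$ we have $\kappa\le0$, so \eqref{eq:R} determines $I$ everywhere. In the other cases part of the lower tail is described only by Theorem~\ref{thm:main}. At equilibrium we obtain both tails at every scale above that of \eqref{eq:DT}.

\begin{theorem}\label{thm:equil}
Consider the Atlas model with Poisson data of density $2\gamma$. Then $I(x)=R(|x|)$, and $R(x)\sim x^2/(2\sigma^2)$ as $x\downarrow0$. For all $t,r>0$,
\begin{equation}\label{eq:alltails}
 -\log\PP\big(\pm X_{(0)}(t)\ge r\big)\ \ge\ \sqrt t\,R\Big(\frac r{\sqrt t}\Big)+\frac{(r-\gamma t)_+^2}{2t},
\end{equation}
and the ratio of the two sides tends to $1$ whenever $t\to\infty$ and $r/t^{1/4}\to\infty$.
\end{theorem}

The equation \eqref{eq:skel} depends on the drifts only through $\gamma$, whereas the lowest particle also feels $\gamma_*$. This produces a dynamical phase transition.

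\begin{corollary}\label{cor:phase}
Suppose $\gamma_*<\gamma$, and start \eqref{eq:sde} from Poisson data of density $2\gamma$. With $R$ as in Theorem~\ref{thm:equil}, there is $x_*\in(0,\infty)$ such that the rate function of $t^{-1/2}X_{(0)}(t)$ equals $R(|x|)$ for $x\ge-x_*$, and $R(x_*)+2\gamma_*(|x|-x_*)$ for $x\le-x_*$.
\end{corollary}

\begin{remark}
Large deviations at speed $\sqrt t$ are known for an \emph{undriven} tagged particle in the symmetric exclusion process \cite{SV,IMS} and among independent Brownian particles \cite{KMS}. In those models the hydrodynamic equation is the heat equation on $\R$. For a driven tracer, the analogue of the lowest Atlas particle, a macroscopic fluctuation theory with a moving boundary was proposed on physical grounds in \cite{DM}. Unlike in \cite{IMS,KMS}, we do not know a closed form for the rate function.
\end{remark}

We prove Theorem~\ref{thm:main} by the weak convergence method \cite{DE,BDF}. As in \cite{FG}, uniqueness for the controlled equation with an arbitrary $L^2$ control replaces the approximation of a path by smooth ones. Indexing the control by \emph{rank} and passing to the potential make this uniqueness accessible without any regularity of the free boundary. (For $u=0$, \eqref{eq:skel} is the oxygen depletion equation of \cite{CG}.)

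Let $\PP^N$ be the law of $(X^N_i)_i$ on $[0,T]$, with natural filtration $(\cF_t)$. For a probability measure $\Q^N\ll\PP^N$, let $Nh^N(t)$ be the relative entropy of $\Q^N$ with respect to $\PP^N$ on $\cF_t$. If $h^N(T)<\infty$, the Brownian motion driving $X^N_i$ acquires a drift $b_i$ under $\Q^N$; see \eqref{eq:follmer}. Let $b_{(k)}$ be this drift for the particle of current rank $k$. We call $u^N(t,m):=b_{(\lfloor Nm\rfloor)}(t)$ the \emph{control of $\Q^N$}. Theorem~\ref{thm:main} is a consequence of the next two propositions.

\begin{proposition}\label{prop:upper}
Suppose that $h^N(T)\to h<\infty$ along a sequence $N\to\infty$. Then, along a subsequence, there are copies of $(\mu^N,u^N,\bx^N)$ under $\Q^N$ that converge almost surely, with $L^2$ carrying its weak topology. The limit $(\mu,u,\bx)$ is almost surely admissible, and $\E\,\cK(\mu,u,\bx)\le h$.
\end{proposition}

\begin{proposition}\label{prop:lower}
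Let $J(\nu)<\infty$ and $u\in L^2$. There is exactly one solution $\mu$ with control $u$ and $\mu_0=\nu$, and each $\ell(\mu_{t_j})$ is finite. If $(\mu,u,\bx)$ is admissible, there are laws $\Q^N$ under which $(\mu^N,\bx^N)\to(\mu,\bx)$ in probability, with $\limsup_Nh^N(T)\le\cK(\mu,u,\bx)$.
\end{proposition}

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{sect:outline}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Propositions~\ref{prop:upper} and \ref{prop:lower}]
Let $\Gamma\subset\cC\times\R^q$ be closed, and let $\Q^N$ be $\PP^N$ conditioned on $\{(\mu^N,\bx^N)\in\Gamma\}$. Then $Nh^N(T)$ is minus the logarithm of the probability of this event. Any limit in Proposition~\ref{prop:upper} has $(\mu,\bx)\in\Gamma$, so $\liminf_Nh^N(T)\ge\inf_\Gamma\cI$. This is the upper bound. The lower bound follows from Proposition~\ref{prop:lower} and the inequality $Nh^N(T)\ge-\Q^N(A)\log\PP^N(A)-\log2$, valid for every event $A$.

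Finally, let $z_k\in\cC\times\R^q$ satisfy $\cI(z_k)\le L$. By Proposition~\ref{prop:lower} there are $N_k\to\infty$ and laws with $h^{N_k}(T)\le L+1/k$ under which $(\mu^{N_k},\bx^{N_k})$ is within $1/k$ of $z_k$ with probability at least $1-1/k$. By Proposition~\ref{prop:upper}, a subsequence of $(z_k)$ converges to a point $z$ with $\cI(z)\le L$. Thus $\cI$ is good.
\end{proof}

In Sections~\ref{sect:outline}--\ref{sect:lower} we drop the superscript from the rescaled particles $X_i^N$, and $B_i$ denotes the rescaled noise. We use the following standard facts \cite{PP,Sa17}. Under \ref{A1}, the system has a weak solution, unique in law, obtained from independent Brownian motions by a Girsanov transform. On $[0,T]$, therefore, $\sum_i\sup_te^{-X_i(t)}<\infty$, ties occupy a null set of times, and there are no triple collisions at positive times. The ranked particles satisfy
\begin{equation}\label{eq:ranked}
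 dX_{(k)}=Ng_k\,dt+dW_k+d\Lambda_{k-1}-d\Lambda_k .
\end{equation}
Here $W_k:=\sum_i\int\ind_{\{X_i=X_{(k)}\}}dB_i$ are independent Brownian motions, $\Lambda_{-1}=0$, and $\Lambda_k$ is continuous, nondecreasing and grows only when $X_{(k)}=X_{(k+1)}$.

For $s<t$ and $\cF_t$-measurable $\Xi$, nonnegative or $\Q^N$-integrable, the conditional entropy inequality gives
\begin{equation}\label{eq:entropy}
 \E_{\Q^N}\Xi\le N\big(h^N(t)-h^N(s)\big)+\log\big\|\E_{\PP^N}[e^{\Xi}\,|\,\cF_s]\big\|_\infty .
\end{equation}
By Girsanov's theorem there are predictable $b_i$ such that $\widetilde B_i:=B_i-\int b_i$ are independent Brownian motions under $\Q^N$. Apply \eqref{eq:entropy} to $\Xi=\sum_{i\le n}\int_s^t\ind_{\{|b_i|\le n\}}(b_i\,dB_i-\frac12b_i^2\,dr)$ and let $n\to\infty$. This yields F\"ollmer's bound \cite{Fo}
\begin{equation}\label{eq:follmer}
 \frac12\E_{\Q^N}\int_s^t\|u^N(r)\|^2dr=\frac1{2N}\E_{\Q^N}\int_s^t\sum_ib_i^2\,dr\le h^N(t)-h^N(s),
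\end{equation}
where $\|u(r)\|$ is the norm of $u(r,\cdot)$ in $L^2(\R_+)$.

The weight $\psi$ is $C^2$ and satisfies
\begin{equation}\label{eq:psi}
 \psi'\le0,\qquad0\le\psi''\le\psi,\qquad(\psi')^2\le2\psi .
\end{equation}
If $\nu_n\to\nu$ vaguely and $\ip{\nu_n}\psi$ is bounded, then $\ip{\nu_n}f\to\ip\nu f$ for every continuous $f$ that is $o(\psi)$ at $\pm\infty$. In particular the potentials converge, and so do the distribution functions at continuity points of the limit. We use this without further comment.

Two estimates carry the proof. The first is a comparison principle.

\begin{proposition}\label{prop:comp}
Let $\mu$ be a solution with control $u$ and potential $v$. Let $\hat\mu\in\cC$ be tempered, with $\hat\mu_0=\mu_0$, and suppose that its potential satisfies
\[
 \partial_t\hat v=\tfrac12\partial_{xx}\hat v-\beta-U(t,\partial_x\hat v),\qquad0\le\beta(t,x)\le\gamma+e(t),
\]
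for some measurable $\beta$ and nonnegative $e\in L^1([0,T])$. Then $v(t,x)\le\hat v(t,x)+\int_0^te(s)\,ds$ everywhere. In particular, a solution is determined by its control and its initial value.
\end{proposition}

The second estimate bounds the distance from the lowest particle to the bulk. Its threshold $2\gamma_*$ is the constant in \eqref{eq:cost}. We will take $n=\lfloor\e N\rfloor$, so that the exponent on the right is $O(\e N)$.

\begin{proposition}\label{prop:edge}
For $\theta\in(0,2\gamma_*)$ there are $\zeta\in(0,1)$ and $n_0,C<\infty$, depending only on $\theta$ and $g$, such that for all $N>0$, $n\ge n_0$ and $0\le s<t\le T$,
\[
 \E_{\PP^N}\Big[e^{\theta N(X_{(\lfloor\zeta n\rfloor)}(t)-X_{(0)}(t))}\,\Big|\,\cF_s\Big]\le\exp\Big(Cn+\frac C{t-s}\sum_{k<n}X_{(k)}(s)^2\Big).
\]
\end{proposition}

Section~\ref{sect:apriori} proves these two estimates. Sections~\ref{sect:upper} and \ref{sect:lower} prove Propositions~\ref{prop:upper} and \ref{prop:lower}. Theorem~\ref{thm:formula} is obtained by convex duality in Section~\ref{sect:formula}, and Section~\ref{sect:equil} treats the equilibrium.

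\section{A-priori estimates: Proof of Propositions~\ref{prop:comp} and \ref{prop:edge}}\label{sect:apriori}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $\alpha(t):=\|u(t)\|$. Then $\alpha\in L^2([0,T])$ and
\begin{equation}\label{eq:holder}
 |U(t,m)-U(t,m')|\le\alpha(t)|m-m'|^{1/2}.
\end{equation}
The function $w:=v-\hat v$ is continuous, vanishes at $t=0$, and solves $\partial_tw=\frac12\partial_{xx}w+f$ with
\[
 f:=\beta-\gamma\ind_{\{v>0\}}-U(t,\partial_xv)+U(t,\partial_x\hat v).
\]
Where $w>0$ we have $v>0$. Hence, for every $\delta>0$,
\begin{equation}\label{eq:fbound}
 f\le e+\alpha|\partial_xw|^{1/2}\le e+\delta\alpha+\delta^{-1}\alpha|\partial_xw|\qquad\text{on }\{w>0\}.
\end{equation}
Put $k(t):=\int_0^t(e+\delta\alpha)$, $z:=(w-k)_+$ and $\omega(x):=(\cosh x)^{-3}$. Temperedness gives $v+\hat v+\partial_xv+\partial_x\hat v\le C(1+\exp x)$. So $w$ is bounded in $H^1(\omega\,dx)$, and $f\in L^1([0,T];L^2(\omega\,dx))$. It follows that
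\[
 \frac12\int z(t,x)^2\omega\,dx=\int_0^t\!\!\int\Big((f-k')z\omega-\frac12\partial_xz\,\partial_x(z\omega)\Big)dx\,ds .
\]
Indeed, after mollifying $w$ and $f$ in $x$ this is the chain rule and an integration by parts, and the preceding bounds allow us to remove the mollifier. By \eqref{eq:fbound} and $|\omega'|\le3\omega$, the integrand on the right is at most
\[
 \Big(\big(\delta^{-1}\alpha+\tfrac32\big)z|\partial_xz|-\tfrac12|\partial_xz|^2\Big)\omega\le\tfrac12\big(\delta^{-1}\alpha+\tfrac32\big)^2z^2\omega .
\]
Since $\alpha^2$ is integrable, Gronwall's lemma gives $z=0$. Now let $\delta\to0$. For uniqueness, take $\beta=\gamma\ind_{\{\hat v>0\}}$ and $e=0$, and then exchange the two solutions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Choose $p>1$ and $\zeta\in(0,1)$ with $p\theta<2(\gamma_*-\zeta\gamma)$. For $y$ in the cone $\{y_0\le\cdots\le y_{n-1}\}$, let $Z^y$ start from $y$ at time $s$ and solve the first $n$ equations of \eqref{eq:ranked}, with the same $W_k$, with its own reflection terms, and with $\Lambda_{n-1}$ omitted. This is a drifted Brownian motion, normally reflected in a convex set \cite{Ta}. It has the law of the ranked $n$-particle system. Put $f(z):=\exp(\theta N(z_{\lfloor\zeta n\rfloor}-z_0))$, a nondecreasing function of the gaps of $z$.

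\emph{Step 1: reduction to $n$ particles.} The gaps of $Z^y$ solve a Skorokhod problem in $\R_+^{n-1}$ whose reflection matrix is tridiagonal with entries $-\frac12,1,-\frac12$. The solution of this problem is coordinatewise nondecreasing in the starting point and in the increments of the driving path \cite{KW,Sa19}. The first $n-1$ gaps of the infinite system solve the same problem, with the additional nonincreasing term $-\Lambda_{n-1}$ in the last coordinate of the driving path. It therefore suffices to prove
\begin{equation}\label{eq:edgegoal}
 \E f(Z^y(t))\le\exp\big(Cn+C|y|^2/(t-s)\big).
\end{equation}

\emph{Step 2: the case $y=0$.} For $n$ large, $G(j)>j\gamma/n$ for all $1\le j<n$. By \cite[Theorem 8]{PP}, the gaps then have a stationary law under which they are independent exponentials of rates $2N(G(j)-j\gamma/n)$, $1\le j<n$. For $j\le\zeta n$ these rates are at least $2N(\gamma_*-\zeta\gamma)$. By the monotonicity in Step~1, the gaps of $Z^0$ are dominated by stationary ones. Hence $\E f(Z^0(t))^p\le e^{Cn}$.

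\emph{Step 3: general $y$.} We use the coupling by change of measure of \cite{ATW}. Let $Z'$ start from $0$ and solve the same reflected equation as $Z^y$, with the additional drift
\[
 \xi:=\frac{|y|}{t-s}\,\frac{Z^y-Z'}{|Z^y-Z'|}
\]
until it meets $Z^y$. Afterwards let $\xi:=0$ and $Z':=Z^y$. Normal reflection in a convex set does not increase distances, so $|Z^y-Z'|$ decreases at rate at least $|y|/(t-s)$ until the meeting. Thus $Z'(t)=Z^y(t)$. Under the density $D:=\exp(-\int_s^t\xi\cdot dW-\frac12\int_s^t|\xi|^2)$, the process $Z'$ has the law of $Z^0$. Since $\int_s^t|\xi|^2\le|y|^2/(t-s)$, H\"older's inequality gives
\begin{align*}
 \E f(Z^y(t))&\le\big(\E[Df(Z'(t))^p]\big)^{1/p}\big(\E D^{-1/(p-1)}\big)^{(p-1)/p}\\
 &\le\big(\E f(Z^0(t))^p\big)^{1/p}\exp\Big(\frac{|y|^2}{2(p-1)(t-s)}\Big).
\end{align*}
With Step~2 this proves \eqref{eq:edgegoal}.
\end{proof}

\section{Proof of Proposition~\ref{prop:upper}}\label{sect:upper}

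In this section expectations of prelimit quantities are taken under $\Q^N$.

\subsection{Tightness}
For $f=\psi$ or $f\in C^2_c(\R)$, It\^o's formula gives
\begin{equation}\label{eq:ito}
 d\ip{\mu^N_t}f=\Big(\frac12\ip{\mu^N_t}{f''}+\sum_kg_kf'(X_{(k)})+\frac1N\sum_ib_if'(X_i)\Big)dt+dM^f_t,
\end{equation}
where $M^f$ is a local martingale with $d\langle M^f\rangle_t=N^{-1}\ip{\mu^N_t}{(f')^2}dt$. Let $v^N$ be the potential of $\mu^N$. Writing $f'(y)=-\int_y^\infty f''$, we find
\begin{equation}\label{eq:drifts}
\begin{aligned}
 \sum_kg_kf'(X_{(k)})&=-\int f''\,G(N\partial_xv^N)\,dx,\\
 \frac1N\sum_ib_if'(X_i)&=-\int f''\,U^N(t,\partial_xv^N)\,dx .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:moment}
Let $Y^N_t:=\ip{\mu^N_t}\psi$. Then $\sup_N\E\sup_tY^N_t<\infty$, and $(\mu^N)$ is tight in $\cC$.
\end{lemma}

\begin{proof}
By \ref{A1} and the entropy inequality, $\E Y^N_0$ is bounded. For $f=\psi$, the first expression in \eqref{eq:drifts} is nonpositive because $G\ge0$. By \eqref{eq:psi} and Cauchy--Schwarz, the second is at most $\|u^N(t)\|(2Y^N_t)^{1/2}$. Hence
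\[
 dY^N_t\le\big(\tfrac32Y^N_t+\tfrac12\|u^N(t)\|^2\big)dt+dM^\psi_t,\qquad d\langle M^\psi\rangle_t\le2N^{-1}Y^N_t\,dt .
\]
Localization, \eqref{eq:follmer} and Gronwall's lemma bound $\sup_t\E Y^N_t$. Doob's inequality then bounds $\E\sup_tY^N_t$.

For $f\in C^2_c(\R)$ we have $|f''|+(f')^2\le C\psi$. So $\E\sup_t|M^f_t|^2\le C/N$, and the $\frac12$-H\"older norm of $\ip{\mu^N_t}f-M^f_t$ is at most $C(1+\sup_tY^N_t+\|u^N\|_{L^2}^2)$. The sets $\{\nu:\ip\nu\psi\le L\}$ are compact in $\cM$, so tightness follows.
\end{proof}

Pass to a subsequence along which $\mu^N$ converges in law to some $\mu$. Let $H\le J$ be bounded and continuous. The entropy inequality gives
\[
 \E H(\mu^N_0)\le h^N(0)+N^{-1}\log\E_{\PP^N}e^{NH(\mu^N_0)},
\]
and the last term has a nonpositive limit by Varadhan's lemma. Letting $H\uparrow J$ gives
\begin{equation}\label{eq:initial}
 \E J(\mu_0)\le\liminf_Nh^N(0).
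\end{equation}
In particular $\mu_0\ne0$ almost surely.

Fix $\theta\in(0,2\gamma_*)$. For $\e,L>0$ let $n:=\lfloor\e N\rfloor$ and
\[
 \Delta^N_\e(t):=X_{(\lfloor\zeta n\rfloor)}(t)-X_{(0)}(t),\qquad\Omega_{\e,L}(t):=\{|X_{(k)}(t)|\le L\text{ for all }k\le\e N\}.
\]
Proposition~\ref{prop:edge} and \eqref{eq:entropy} show that, for $s<t$ and $N$ large,
\begin{equation}\label{eq:edgeQ}
 \theta\,\E\big[\Delta^N_\e(t)\ind_{\Omega_{\e,L}(s)}\big]\le h^N(t)-h^N(s)+C\e\Big(1+\frac{L^2}{t-s}\Big).
\end{equation}

\begin{lemma}\label{lem:box}
For every $t\in[0,T]$ and $\eta>0$ there are $\e,L>0$ with $\limsup_N\Q^N(\Omega_{\e,L}(t)^c)\le\eta$. The same then holds for all smaller $\e$ and larger $L$.
\end{lemma}

\begin{proof}
For $t=0$ this follows from $X_i(0)\ge0$ and $\mu_0\neq0$. Let $t>0$, and choose $\e,L$ such that $\limsup_N\Q^N(\Omega_{2\e,L}(0)^c)\le\eta/2$. The variable $S:=N^{-1}\sum_{i\le2n}|X_i(t)-X_i(0)|$ has bounded expectation, because
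\[
 S\le T\sum_k|g_k|+\Big(\frac{2n+1}N\Big)^{1/2}\int_0^T\|u^N(s)\|\,ds+\frac1N\sum_{i\le2n}|\widetilde B_i(t)| .
\]
At least $n+1$ of the particles $i\le 2n$ lie at or above $X_{(n)}(t)$ at time $t$. Hence $X_{(n)}(t)\le L+S/\e$ on $\Omega_{2\e,L}(0)$.

In the other direction, $N^{-1}\lfloor\zeta n\rfloor\,\psi(X_{(\lfloor\zeta n\rfloor)}(t))\le Y^N_t$, so the negative part of $X_{(\lfloor\zeta n\rfloor)}(t)$ is tight. By \eqref{eq:edgeQ} with $s=0$, so is $\Delta^N_\e(t)\ind_{\Omega_{2\e,L}(0)}$. Thus $\max_{k\le n}|X_{(k)}(t)|\ind_{\Omega_{2\e,L}(0)}$ is tight, and it remains to enlarge $L$.
\end{proof}

In particular $(\bx^N)$ is tight. Record $u^N$ through its coordinates in an orthonormal basis of $L^2$ and through its norm, which is tight by \eqref{eq:follmer}. Record also $\sup_tY^N_t$. By Skorokhod's representation theorem we may assume, along a subsequence, that almost surely
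\[
 \mu^N\to\mu,\qquad u^N\rightharpoonup u,\qquad\bx^N\to\bx,\qquad\sup_{N,t}Y^N_t<\infty .
\]
Then $\mu$ is tempered, and $x_j\le\ell(\mu_{t_j})$ for all $j$.

\subsection{The limiting equation}
Let $\chi\in C_c^\infty((0,T)\times\R)$. Apply the time-dependent form of \eqref{eq:ito}--\eqref{eq:drifts} to
\begin{equation}\label{eq:test}
 f(t,y):=\int\chi(t,x)(x-y)_+\,dx ,
\end{equation}
for which $\partial_{yy}f=\chi$ and $(\partial_yf)^2\le C\psi$. We obtain
\begin{equation}\label{eq:weakN}
 \iint\Big(v^N\big(\partial_t\chi+\tfrac12\partial_{xx}\chi\big)-\chi\,G(N\partial_xv^N)-\chi\,U^N(t,\partial_xv^N)\Big)dx\,dt=-M^f_T .
\end{equation}
The left side is a function of $(\mu^N,u^N)$ with second moment $O(1/N)$. Along a further subsequence it tends to zero almost surely, for all $\chi$ in a countable dense family. Fix such a sample point.

Locally boundedly, $v^N\to v$ everywhere and $\partial_xv^N\to\partial_xv$ almost everywhere. By \eqref{eq:holder} and the boundedness of $\|u^N\|_{L^2}$, we may replace $U^N(t,\partial_xv^N)$ by $U^N(t,\partial_xv)$ in \eqref{eq:weakN}. Moreover,
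\begin{equation}\label{eq:linear}
 \iint\chi\,U^N(t,\partial_xv)\,dx\,dt=\iint u^N(t,m)\Big(\int\chi(t,x)\ind_{\{m<\partial_xv(t,x)\}}dx\Big)dm\,dt .
\end{equation}
The inner integral is bounded and compactly supported in $(t,m)$, so we can pass to the weak limit. Along a subsequence depending on the sample point, the bounded functions $G(N\partial_xv^N)$ converge weak-$*$ to some $\beta\in L^\infty$. Where $v(t,x)>0$ we have $\mu_t((-\infty,x))>0$, so $G(N\partial_xv^N(t,x))=\gamma$ for large $N$. Thus
\begin{equation}\label{eq:beta}
 \partial_tv-\tfrac12\partial_{xx}v=-\beta-U(t,\partial_xv),\qquad\beta=\gamma\text{ a.e.\ on }\{v>0\}.
\end{equation}
The right side is locally square integrable. By interior $L^2$ regularity for the heat operator, so are $\partial_tv$ and $\partial_{xx}v$. Consequently $\partial_tv=0$ a.e.\ on $\{v=0\}$. For each $t$ the zero set of $v(t,\cdot)$ is $\{x\le\ell(\mu_t)\}$, and $\partial_xv$ and $\partial_{xx}v$ vanish in its interior. Hence \eqref{eq:beta} forces $\beta=0$ a.e.\ on $\{v=0\}$. This proves \eqref{eq:skel}, so $(\mu,u,\bx)$ is admissible.

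\subsection{The cost}
Let $t_0:=0$ and $0<\delta<\min_j(t_j-t_{j-1})$, and put $\mathcal T_\delta:=[0,T]\setminus\bigcup_{j\ge1}(t_j-\delta,t_j]$. We use the entropy produced on $\mathcal T_\delta$ to bound the control, and the rest to bound the excursions. Fix $M,\eta>0$, and choose $\e,L$ so that Lemma~\ref{lem:box} holds at all the times $t_j-\delta$. Adding \eqref{eq:follmer} and \eqref{eq:edgeQ} over the corresponding intervals gives
\begin{align*}
 h^N(T)\ge{}&h^N(0)+\frac12\E\int_{\mathcal T_\delta}\|u^N(t)\|^2dt+\theta\sum_j\E\big[\Delta^N_\e(t_j)\wedge M\big]\\
 &-q\theta M\eta-qC\e(1+L^2/\delta)-o(1).
\end{align*}
If $x<\ell(\mu_{t_j})$, then $\mu^N_{t_j}((-\infty,x])\to0$, so $X_{(\lfloor\zeta n\rfloor)}(t_j)>x$ for large $N$. Therefore $\liminf_N\Delta^N_\e(t_j)\ge\ell(\mu_{t_j})-x_j$. By \eqref{eq:initial}, weak lower semicontinuity of the norm and Fatou's lemma,
\begin{align*}
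 h\ge{}&\E\Big[J(\mu_0)+\frac12\int_{\mathcal T_\delta}\|u(t)\|^2dt+\theta\sum_j\big((\ell(\mu_{t_j})-x_j)\wedge M\big)\Big]\\
 &-q\theta M\eta-qC\e(1+L^2/\delta).
\end{align*}
Let, in this order, $\e\to0$, $\eta\to0$, $M\to\infty$, $\delta\to0$ and $\theta\uparrow2\gamma_*$. This gives $\E\,\cK(\mu,u,\bx)\le h$. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{sect:lower}

By \ref{A2} there are balls $O_N\subset\cM$ around $\nu$, with radii tending to zero, such that
\[
 \limsup_N-N^{-1}\log\PP^N(\mu^N_0\in O_N)\le J(\nu).
\]
Suppose that $u^N\in L^2$ is deterministic and of the form $u^N(t,m)=b_{(\lfloor Nm\rfloor)}(t)$. Condition $\PP^N$ on $\{\mu^N_0\in O_N\}$, and multiply by the exponential martingale of $\sum_k\int b_{(k)}\,dW_k$. The resulting law $\Q^N$ has control $u^N$, and
\begin{equation}\label{eq:tilt}
 h^N(T)\le J(\nu)+\tfrac12\|u^N\|_{L^2}^2+o(1).
\end{equation}

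Let $\bar u^N$ be obtained by averaging $u(t,\cdot)$ over each interval $[k/N,(k+1)/N)$, so that $\bar u^N\to u$ in $L^2$. With the choice $u^N=\bar u^N$, Proposition~\ref{prop:upper} produces a solution $\mu$ with control $u$ and $\mu_0=\nu$. Its edges $\ell(\mu_{t_j})$ are finite, because the limiting triple is admissible and has finite cost. The solution is unique by Proposition~\ref{prop:comp}.

Now let $d_j:=\ell(\mu_{t_j})-x_j\ge0$. Choose $k_*$ with $G(k_*)=\gamma_*$. We reverse the total drift of the lowest $k_*$ particles just before each $t_j$. That is, we put
\[
 \tau_j:=\frac{k_*d_j}{N\gamma_*},\qquad S_j:=[t_j-\tau_j,t_j]\times[0,k_*/N),\qquad u^N:=\bar u^N-\frac{2N\gamma_*}{k_*}\sum_j\ind_{S_j}.
\]
For large $N$ the added term has squared norm $4\gamma_*\sum_jd_j$. It tends weakly to zero, since $|S_j|=O(N^{-2})$. Hence $u^N\rightharpoonup u$, and \eqref{eq:tilt} gives $\limsup_Nh^N(T)\le\cK(\mu,u,\bx)$.

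By Propositions~\ref{prop:upper} and \ref{prop:comp}, $\mu^N\to\mu$ in probability. Moreover $(\bx^N)$ is tight along any sequence, and each limit point $\bx'$ satisfies $\E\,\cK(\mu,u,\bx')\le\cK(\mu,u,\bx)$. Equivalently,
\begin{equation}\label{eq:mean}
 \sum_j\E x'_j\ge\sum_jx_j .
\end{equation}
It remains to show that $x'_j\le x_j$ almost surely, for then \eqref{eq:mean} forces $\bx'=\bx$. Let $\Sigma:=\sum_{k<k_*}X_{(k)}$. Sum \eqref{eq:ranked} over $k<k_*$ and drop the term $-d\Lambda_{k_*-1}$. Under $\Q^N$ we get
\[
 \Sigma(t_j)-\Sigma(t_j-\tau_j)\le(N\gamma_*-2N\gamma_*)\tau_j+N\iint_{S_j}u+o(1)=-k_*d_j+o(1)
\]
in probability. Here the Brownian increments vanish because $\tau_j\to0$, and $N|\iint_{S_j}u|\le N|S_j|^{1/2}\|u\ind_{S_j}\|_{L^2}\to0$. Thus
\[
 X_{(0)}(t_j)\le\Sigma(t_j)/k_*\le X_{(k_*-1)}(t_j-\tau_j)-d_j+o(1).
\]
Finally, $\mu^N_{t_j-\tau_j}\to\mu_{t_j}$, so $X_{(k_*-1)}(t_j-\tau_j)\le\ell(\mu_{t_j})+o(1)$. Hence $x'_j\le x_j$. \qed

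\section{Proof of Theorem~\ref{thm:formula}}\label{sect:formula}

We now consider the Atlas model with $T=t_1=1$, restore the superscript $N$, and write
\[
 p_N(x):=\PP\big(X^N_{(0)}(1)\ge x\big).
\]

\subsection{Proof of part (b)}
The function $\phi_c(z)$ is nondecreasing in $z$ and in $c$. Taking $a=0$, and for $b$ the drift of a Brownian motion conditioned to end above $z$, gives
\[
 0\le\phi_c(z)\le-\log\Phi(-z).
\]
So $R$ is finite and nonnegative. For each $c$, the expression in \eqref{eq:R} is a primitive in $x$ of a nonnegative nondecreasing function. Hence $R$ is convex, nondecreasing and continuous.

The last display gives $R(x)\le\lambda\int_{-\infty}^x\Phi=\lambda x+O(1)$ for Poisson data, and $R(x)\le(1+o(1))\lambda x^3/6$ for lattice data. For constant $c$, the inequality $b^2/2\ge cb-c^2/2$ gives $\phi_c(z)\ge cz-c^2/2$. For Poisson data, $c=1$ then yields $R(x)\ge\lambda x-\lambda\sqrt e-\gamma$ for $x\ge0$. For lattice data take $c=x$. Since $\phi_x(z)\ge\phi_z(z)\ge z^2/2$ for $0\le z\le x$, we get $R(x)\ge\lambda x^3/6-\gamma x$. \qed

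\subsection{Proof of part (a)}
One inequality holds before passing to the limit.

\begin{lemma}\label{lem:chernoff}
For all $N>0$ and $x\in\R$ we have $-\log p_N(x)\ge NR(x)$. For Poisson data, $-\log p_N(x)\ge NR(x)+\frac12(x-\gamma N)_+^2$.
\end{lemma}

\begin{proof}
Fix the initial positions $y_i=X^N_i(0)$. Let $p$ be the conditional probability of $\{X^N_{(0)}(1)\ge x\}$, and, if $p>0$, let $\Q$ be the law conditioned on this event. By \eqref{eq:follmer}, $-\log p\ge\frac12\sum_i\E_\Q\int_0^1b_i^2$. Put $a_i:=\gamma N\ind_{\{X^N_i=X^N_{(0)}\}}$. Under $\Q$, the triple $(\widetilde B_i,a_i,b_i)$ is a strategy for $x-y_i$. Since $\sum_ia_i=\gamma N$ a.e., every set $S$ of indices satisfies
\[
 \frac12\sum_{i\in S}\E_\Q\int_0^1b_i^2\ge\sum_{i\in S}\phi_c(x-y_i)-\gamma N\int_0^1c .
\]
For lattice data take $S=\Z_+$. By monotonicity, the sum on the right is at least $\lambda N\int_{-\infty}^x\phi_c$.

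For Poisson data take $S=\{i\ge1\}$. The remaining particle has $\E_\Q\int b_0\ge x-\gamma N$, so it contributes at least $\frac12(x-\gamma N)_+^2$. Average the resulting bound on $p$ over $(y_i)$, using
\[
 \E\exp\Big(-\sum_{i\ge1}\phi_c(x-y_i)\Big)=\exp\Big(-\lambda N\int_{-\infty}^x(1-e^{-\phi_c})\Big).
\]
In both cases it remains to optimize over $c$.
\end{proof}

For the converse we relax the model, allowing the drift to be shared freely among the particles. The relaxed problem is convex. Fix $x$. A \emph{plan} is a countable family of integrable functions $\rho_k\ge0$ on $\R_+$, each with a strategy $(B^k,a^k,b^k)$ that works for $x-y$ whenever $\rho_k(y)>0$. We require $\rho:=\sum_k\rho_k\le\lambda$. With $m_k:=\int\rho_k$, we also require that
\[
 K:=J(\rho\,dy)+\frac12\sum_km_k\,\E\int_0^1(b^k_t)^2dt\qquad\text{and}\qquad A(t):=\sum_km_k\,\E a^k_t
\]
satisfy $K<\infty$ and $A\in L^1([0,1])$.

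\begin{lemma}\label{lem:plan}
For every $\eta>0$ there is a plan with $K\le R(x)+\eta$ and $\int_0^1(A-\gamma)_+\le\eta$.
\end{lemma}

\begin{proof}
We first show that, for every bounded $c\ge0$,
\begin{equation}\label{eq:lagrange}
 \inf_{\text{plans}}\Big(K+\int_0^1cA\Big)\le R(x)+\gamma\int_0^1c .
\end{equation}
Let $\delta>0$. For $k\ge0$ choose a strategy for $x-k\delta$ whose cost $s_k$ at the price $c+\delta$ is at most $\phi_{c+\delta}(x-k\delta)+2^{-k}$. Let $\rho_k$ be supported on $[k\delta,(k+1)\delta)$, with value $\lambda e^{-s_k}$ for Poisson data and $\lambda$ for lattice data. In both cases, by the formula for $J$ and monotonicity,
\begin{align*}
 K+\int_0^1(c+\delta)A=\lambda\delta\sum_kF(s_k)&\le\lambda\int_{-\infty}^{x+\delta}F(\phi_{c+\delta})+2\lambda\delta\\
 &\le R(x+\delta)+\gamma\int_0^1(c+\delta)+2\lambda\delta .
\end{align*}
In particular this is a plan. Letting $\delta\to0$ proves \eqref{eq:lagrange}.

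Let $\cD$ be the set of $(A',K')\in L^1\times\R$ such that $A'\ge A$ and $K'\ge K$ for some plan. It is convex, because one can take the union of two plans with their densities multiplied by $s$ and $1-s$, and $J$ is convex. Suppose that $(\gamma,R(x))$ is not in the closure of $\cD$. The Hahn--Banach theorem then gives $(c,c_0)\in L^\infty\times\R$ with
\[
 \inf_{\cD}\Big(c_0K'+\int_0^1cA'\Big)>c_0R(x)+\gamma\int_0^1c .
\]
Since $A'$ and $K'$ may be increased freely, $c\ge0$ and $c_0\ge0$. Since $K'\ge0$, the strict inequality survives a small increase of $c_0$, so we may assume $c_0>0$. This contradicts \eqref{eq:lagrange} for $c/c_0$. Hence $(\gamma,R(x))\in\overline\cD$, which proves the lemma.
\end{proof}

The comparison principle shows that nothing was gained by relaxing.

\begin{lemma}\label{lem:realize}
We have $\inf_{y\ge x}I(y)\le R(x)$.
\end{lemma}

\begin{proof}
Take the plan of Lemma~\ref{lem:plan}. Let $\mathbb E$ denote the operation $\sum_k\int\rho_k(y)\,\E[\,\cdot\,]\,dy$, which is integration against a $\sigma$-finite measure. Suppressing $k$, put $Z_t:=y+B_t+\int_0^t(a+b)$, and define $\hat\mu_t$ by $\ip{\hat\mu_t}f:=\mathbb Ef(Z_t)$. By It\^o's formula, \eqref{eq:psi}, localization and Fatou's lemma,
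\[
 e^{-3t/2}\ip{\hat\mu_t}\psi\le\int\psi\rho\,dy+\frac12\mathbb E\int_0^1b^2\le\lambda+K .
\]
It\^o's formula for $f\in C_c^2(\R)$ now shows that $\hat\mu\in\cC$. For the test functions \eqref{eq:test} it gives
\[
 \partial_t\hat v=\tfrac12\partial_{zz}\hat v-\beta-\mathbb E[b_t\ind_{\{Z_t\le z\}}],\qquad\beta(t,z):=\mathbb E[a_t\ind_{\{Z_t\le z\}}]\in[0,A(t)].
\]
Let $\bar b(t,z)$ be a jointly measurable version of the conditional mean of $b_t$ given $Z_t=z$. Let $\pi_t(m):=\inf\{z:\hat\mu_t((-\infty,z])>m\}$. Put $u(t,m):=\bar b(t,\pi_t(m))$ for $0<m<\hat\mu_t(\R)$, and $u(t,m):=0$ otherwise. The quantile function $\pi_t$ transports Lebesgue measure to $\hat\mu_t$, so
\[
 U(t,\partial_z\hat v(t,z))=\mathbb E[b_t\ind_{\{Z_t\le z\}}],\qquad\|u\|_{L^2}^2\le\mathbb E\int_0^1b^2 .
\]

Let $\mu^\eta$ be the solution with control $u$ and initial value $\rho\,dy$, given by Proposition~\ref{prop:lower}. Then $\cI(\mu^\eta,\ell(\mu^\eta_1))\le R(x)+\eta$. Since $Z_1\ge x$, we have $\hat v(1,x)=0$. Proposition~\ref{prop:comp} with $e=(A-\gamma)_+$ thus gives
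\[
 \int(x-y)_+\,\mu^\eta_1(dy)\le\eta .
\]
As $\cI$ is good, $(\mu^\eta,\ell(\mu^\eta_1))$ has a limit point $(\mu,x')$ as $\eta\to0$, with $\cI(\mu,x')\le R(x)$. The last display implies $\ell(\mu_1)\ge x$. Finally, $I(\ell(\mu_1))\le\cI(\mu,\ell(\mu_1))\le\cI(\mu,x')\le R(x)$.
\end{proof}

For $x'<x$, Lemma~\ref{lem:chernoff} and the LDP lower bound on $(x',\infty)$ give $R(x')\le\inf_{y\ge x}I(y)$. Together with Lemma~\ref{lem:realize}, the continuity of $R$ and the goodness of $I$, this gives
\begin{equation}\label{eq:Rmin}
 R(x)=\min_{y\ge x}I(y).
\end{equation}
By \eqref{eq:linear}, the controls for a given path form a closed affine subset of $L^2$, so the infimum defining $\cI$ is attained when finite. Hence $\cI$ has exactly one zero, given by the solution with $u=0$ started from $\lambda\ind_{\R_+}dy$, together with its edge. So $I$ has exactly one zero, the same for Poisson and lattice data. By the law of large numbers of \cite{CDSS}, it is the constant $\kappa$ of \eqref{eq:kappa}.

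Thus $R$ vanishes exactly on $(-\infty,\kappa]$. Being convex, it is strictly increasing on $[\kappa,\infty)$. If $x\ge\kappa$ and $y$ attains the minimum in \eqref{eq:Rmin}, then $R(y)\le I(y)=R(x)$, so $y=x$. \qed

\subsection{Proof of part (c)}
Part (c) follows by applying the next identity, which is for the unscaled model, to indicators of the intervals $[(x-\delta)\sqrt t,(x+\delta)\sqrt t]$, and letting $t\to\infty$ and then $\delta\to0$.

\begin{lemma}\label{lem:sym}
For Poisson data, $t>0$ and Borel $f\ge0$,
\[
 \E f(X_{(0)}(t))=\E\big[e^{(\lambda-2\gamma)X_{(0)}(t)}f(-X_{(0)}(t))\big].
\]
\end{lemma}

\begin{proof}
Keep only the particles that start below $M$, and reflect each of them at $M$. Let $D^M$ be the lowest position at time $t$ in this finite Atlas system. We claim that $D^M\Rightarrow X_{(0)}(t)$ as $M\to\infty$.

Both systems arise from their driftless versions through the density $\exp(\gamma W_0(t)-\gamma^2t/2)$, where $W_0$ is the noise of the lowest particle. Run the driftless versions with the same noise. By Gaussian tail bounds, the following hold on $[0,t]$ in both versions, with probability tending to one: particle $0$ stays below $M/4$, the particles started above $M/2$ stay above $M/4$, and those started below $M/2$ do not reach $M$. On this event the two densities agree, and so do the two lowest positions. Scheff\'e's lemma gives the claim.

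With $n$ particles, the reflected system is a gradient diffusion on $(-\infty,M]^n$, reversible for the measure $e^{2\gamma\min_ix_i}dx$. Sum these measures over $n\ge1$ with weights $e^{-\lambda M}\lambda^{n-1}/n!$. Under the sum, the lowest position $y$ has measure $e^{(2\gamma-\lambda)y}dy$ on $(-\infty,M)$, and given $y$ the other particles form a Poisson process of rate $\lambda$ on $(y,M)$. Reversibility says that
\[
 \int_{-\infty}^Me^{(2\gamma-\lambda)y}f_1(y)\,\E f_2(y+D^{M-y})\,dy
\]
is symmetric in $f_1,f_2\in C_c(\R)$. Letting $M\to\infty$, the image of $e^{(2\gamma-\lambda)y}dy\otimes\PP$ under the map to $(y,y')=(y,y+X_{(0)}(t))$ is a symmetric measure on $\R^2$. Integrating $\ind_{[0,1]}(y)f(y'-y)$ and its transpose against this measure gives the identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:equil} and Corollary~\ref{cor:phase}}\label{sect:equil}

The LDP covers $r$ of order $\sqrt t$. To reach the other scales we use that pushing the lowest particle is the best way to raise the minimum. Related optimality results for particles with absorption appear in \cite{MS,TT}. Our proof is a majorization argument of the kind used for the shortest-queue policy; compare \cite{We}.

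\begin{lemma}\label{lem:optimal}
Let $y_0<y_1<\cdots$ with $\sum_ie^{-y_i}<\infty$. Let $Z_i(t)=y_i+B_i(t)+\int_0^ta_i$, where the $B_i$ are independent Brownian motions in some filtration, the $a_i\ge0$ are progressively measurable, and $\sum_ia_i\le\gamma$. Then $\inf_iZ_i(t)$ is stochastically dominated by the lowest position at time $t$ of the Atlas model with drift $\gamma$ started from $(y_i)$.
\end{lemma}

\begin{proof}
Keep the first $n$ particles, which can only raise the infimum. Their drifts are bounded, so their ranked versions satisfy \eqref{eq:ranked} with drifts $a_{(k)}$ and some Brownian motions $W_k$. Use the same $W_k$ to drive the reflected process $V_0\le\cdots\le V_{n-1}$ with drift $(\gamma,0,\ldots,0)$, started from $(y_i)_{i<n}$, with reflection terms $\Lambda^V_k$. It is the ranked $n$-particle Atlas model. Put $D_k:=\sum_{i<k}(Z_{(i)}-V_i)$. Then $D_0=0$, $D_n\le0$, and $dD_k\le d\Lambda^V_{k-1}$ for $0<k<n$.

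Let $\eta>0$. Suppose there is a first time $\tau$ at which $D_k=\eta(1+k(n-k))$ for some $k$. Then $\tau>0$ and $0<k<n$, and at time $\tau$
\[
 (Z_{(k)}-Z_{(k-1)})-(V_k-V_{k-1})=D_{k+1}-2D_k+D_{k-1}\le-2\eta .
\]
So $V_k>V_{k-1}$ near $\tau$, and $D_k$ is nonincreasing there. This contradicts the minimality of $\tau$. Letting $\eta\to0$ gives $D_1\le0$, that is, $Z_{(0)}\le V_0$.

As $n\to\infty$, $V_0(t)$ converges in total variation to the lowest position of the infinite model. This follows from the Girsanov argument in Lemma~\ref{lem:sym}, since only finitely many of the driftless particles are ever lowest during $[0,t]$.
\end{proof}

Apply the lemma to the rescaled model with Poisson data, which has drift $\gamma N$ and density $\lambda N$. First superpose $k$ independent copies of the model with parameter $N/k$, and disregard all but one of the particles started at the origin. This gives
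\begin{equation}\label{eq:super}
 p_N(x)\ge p_{N/k}(x)^k,\qquad k=1,2,\ldots
\end{equation}
Next give the whole drift to particle $0$. The number of other particles below $x$ at time $1$ is then Poisson with mean $\lambda N\int_{-\infty}^x\Phi$. Hence
\begin{equation}\label{eq:crude}
 p_N(x)\ge\Phi(\gamma N-x)\,e^{-\lambda N(x+1)},\qquad x\ge0 .
\end{equation}

\begin{lemma}\label{lem:small}
For Poisson data with $\lambda=2\gamma$, we have $R(x)\ge x^2/(2\sigma^2)-O(x^3)$ as $x\downarrow0$.
\end{lemma}

\begin{proof}
For $s\in(0,\frac12]$ and $t<1$ put
\[
 f(t,z):=-\log\Big(1-s\,\Phi\Big(\frac z{\sqrt{1-t}}\Big)\Big),\qquad k(s):=\sup_z\frac{\Phi'(z)}{1-s\Phi(z)},\qquad c(t):=\frac{s\,k(s)}{\sqrt{1-t}} .
\]
Then $f$ is bounded, $0\le\partial_zf\le c(t)$, and $\partial_tf+\frac12\partial_{zz}f=\frac12(\partial_zf)^2$. Take a strategy for $z$, let $z'<z$, and set $\xi_t:=z'-B_t-\int_0^t(a+b)$. The drift of $f(t,\xi_t)$ is
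\[
 \tfrac12(\partial_zf)^2-(a+b)\partial_zf\ge-c\,a-\tfrac12b^2 .
\]
Since $\xi_1<0$, we have $f(t,\xi_t)\to0$ as $t\uparrow1$. So the cost of the strategy is at least $f(0,z')$. Letting $z'\uparrow z$ gives $1-e^{-\phi_c(z)}\ge s\Phi(z)$. For $x\ge0$ we have $\int_{-\infty}^x\Phi\ge\Phi'(0)+x/2$, and therefore
\[
 R(x)\ge2\gamma s\big(\Phi'(0)+x/2-k(s)\big).
\]
The bounds $(1-s\Phi)^{-1}\le e^{s\Phi+s^2}$ and $\Phi(z)\le\frac12+|z|$ give $k(s)\le\Phi'(0)e^{s/2+3s^2/2}$. Thus $R(x)\ge\gamma sx-\gamma\Phi'(0)s^2-O(s^3)$. Take $s=x/(2\Phi'(0))$, and note that $\gamma/(4\Phi'(0))=1/(2\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equil}]
Here $\kappa=0$, so Theorem~\ref{thm:formula} gives $I(x)=R(|x|)$. By Lemma~\ref{lem:sym} the law of $X_{(0)}(t)$ is symmetric, so we treat only the upper tail. With $N=\sqrt t$ and $x=r/\sqrt t$, the bound \eqref{eq:alltails} is Lemma~\ref{lem:chernoff}. For the ratio we must show that
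\begin{equation}\label{eq:goal}
 -\log p_N(x)\le(1+o(1))\Big(NR(x)+\tfrac12(x-\gamma N)_+^2\Big)
\end{equation}
when $N\to\infty$ and $Nx^2\to\infty$. By passing to subsequences we may assume that $x\to x_\infty\in[0,\infty]$.

If $0<x_\infty<\infty$, then \eqref{eq:goal} follows from the LDP lower bound, since $R$ is continuous and $R(x_\infty)>0$.

If $x_\infty=\infty$, then \eqref{eq:crude} gives
\[
 -\log p_N(x)\le2\gamma N(x+1)+\tfrac12(x-\gamma N)_+^2+C\log(2+x).
\]
Since $R(x)\sim2\gamma x$, this implies \eqref{eq:goal}.

If $x_\infty=0$, fix $L>0$ and put $k:=\lceil Nx^2/L\rceil$ and $N':=N/k$. Then $N'x^2\to L$ and $N'\to\infty$, so \eqref{eq:DT} gives $p_{N'}(x)\to\Phi(-\sqrt L/\sigma)$. By \eqref{eq:super},
\[
 \limsup\frac{-\log p_N(x)}{Nx^2}\le-\frac1L\log\Phi\Big(-\frac{\sqrt L}\sigma\Big)\xrightarrow[L\to\infty]{}\frac1{2\sigma^2}.
\]
With Lemma~\ref{lem:small} this proves \eqref{eq:goal}. Taking $N=x^{-3}$ in the last display and using Lemma~\ref{lem:chernoff}, we also get $\limsup_{x\downarrow0}R(x)/x^2\le1/(2\sigma^2)$. Hence $R(x)\sim x^2/(2\sigma^2)$.
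\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
Let $E(z)$ be the infimum of $J(\mu_0)+\frac12\|u\|^2_{L^2}$ over solutions with $\ell(\mu_1)=z$. It depends on $g$ only through $\gamma$. By Theorem~\ref{thm:main}, the rate function we seek is $\inf_{z\ge x}\{E(z)+2\gamma_*(z-x)\}$. For the Atlas model the same theorem gives $R(|y|)=\inf_{z\ge y}\{E(z)+2\gamma(z-y)\}$. Since $\gamma_*<\gamma$, the rate function therefore equals
\[
 \inf_{y\ge x}\big\{R(|y|)+2\gamma_*y\big\}-2\gamma_*x .
\]
The function in braces is convex. It tends to infinity as $|y|\to\infty$, because $R(|y|)\sim2\gamma|y|$. It is nonnegative for $y\ge0$, and negative for small $y<0$ because $R(|y|)=O(y^2)$. So it has a minimizer $-x_*<0$. The infimum is attained at $y=\max(x,-x_*)$, which gives the stated formula.
\end{proof}

\end{document}
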